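\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\Cs}{C$^\ast$}
\newcommand{\rg}{\mathrm{C}_{\mathrm r}^\ast}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Simplicity of reduced group $L^p$-operator algebras]{Simplicity of reduced group $L^p$-operator algebras depends on $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Phillips proved that the reduced group $L^p$-operator algebras of a discrete \Cs-simple group are simple for all $1<p<\infty$.
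We show that this fails for locally compact groups.
For every interval $J\subset(1,\infty)$ which contains $2$ and is stable under conjugation of exponents, we construct a topologically simple, totally disconnected group whose reduced group $L^p$-operator algebra is simple exactly when $p\in J$.
In particular, there is a \Cs-simple group for which this algebra is non-simple for every $p\neq2$.
Such a group cannot be treated by Powers averaging with group elements, and we average with projections of compact open subgroups instead.
\end{abstract}
\maketitle

\section{Introduction}
A locally compact group $G$ acts on each of the spaces $L^p(G)$, and each of these actions produces a Banach algebra.
The norm closure of the left convolution operators given by $L^1(G)$ is denoted by $\PF_p(G)$.
It was introduced by Herz \cite{He} as the algebra of $p$-pseudofunctions, and is also called the reduced group $L^p$-operator algebra.
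For $p=2$ it is the reduced group \Cs-algebra $\rg(G)$, and $G$ is said to be \Cs-simple when this algebra is simple.
A basic problem is to decide which properties of $\PF_p(G)$ depend on the exponent.

For discrete groups, simplicity passes from $p=2$ to all $1<p<\infty$.
Powers \cite{Po} proved simplicity for the free group by averaging over conjugates, and Hejazian and Pooya \cite{HP} obtained the $L^p$-version for Powers groups.
Haagerup \cite{Haa} and Kennedy \cite{Ke} showed that such averaging is available in every discrete \Cs-simple group.
Using this characterization and interpolation, Phillips \cite{Ph} proved that $\PF_p(G)$ is simple for every discrete \Cs-simple group $G$ and every $1<p<\infty$.

The non-discrete theory began with a question of de la Harpe \cite{Har}.
Raum \cite{R1} showed that \Cs-simple groups are totally disconnected, and Suzuki \cite{S1}, \cite{S2} constructed non-discrete ones.
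Completions of Baumslag--Solitar groups and of their generalizations were treated by Raum \cite{R2} and Mukohara \cite{Mu}.
The latter article also isolates an averaging condition shared by these examples.
Most recently, Kamagami \cite{Ka} proved that the Neretin groups are \Cs-simple.
To our knowledge, it has remained open whether the theorem of Phillips holds for locally compact groups.
We show that it does not, and that the exponent at which simplicity is lost can be prescribed.
Here $p'$ denotes the conjugate exponent of $p$.

\begin{thm*}[Theorem \ref{thm:main}]
Let $J\subset(1,\infty)$ be an interval which contains $2$ and is stable under $p\mapsto p'$.
There is a second countable, unimodular, topologically simple, totally disconnected locally compact group $G$ such that
\[
\{p\in(1,\infty)\mid \PF_p(G)\text{ is simple}\}=J.
\]
\end{thm*}

The case $J=\{2\}$ is allowed.
When $J\neq(1,\infty)$, the averaging condition of \cite{Mu} fails already for the projection of a compact open subgroup (Corollary \ref{cor:powers}).
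Thus this analogue of the Haagerup--Kennedy theorem does not hold for non-discrete groups.

The proof rests on a threshold.
Consider $k$ freely independent projections of trace $1/(q+1)$, given by compact open subgroups of a group acting on a tree.
For $p\geq2$, their sum is close to a positive scalar on $L^p$ when $k$ is much larger than $q^{p-1}$, and they have a common kernel in $L^p$ when $k$ is much smaller.
For $p=2$ this kind of threshold is familiar from free products \cite{Dy} and from right-angled Hecke algebras \cite{Kl}, \cite{RS}; the article \cite{RS} also considers $\ell^p$-summable Hecke eigenvectors.
We attach such families of projections at smaller and smaller compact open subgroups.
On one side of the threshold they give averaging maps with uniformly bounded norms.
On the other side, an admissible representation with $L^p$-coefficients survives all the attachments.

\section{Preliminaries}
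Unless stated otherwise, groups are second countable, totally disconnected, locally compact and unimodular, with Haar measure $\mu$.
We check these properties for the groups that we construct.
A Banach algebra is called simple if it has no non-zero proper closed two-sided ideal.

\subsection{Reduced group $L^p$-operator algebras}
Let $\cH(G)$ be the convolution algebra of locally constant, compactly supported functions on $G$, with involution $f^*(g)=\overline{f(g^{-1})}$.
For $1<p<\infty$, let $\lambda_p(f)$ be left convolution by $f$ on $L^p(G)$.
Then $\PF_p(G)$ is the closure of $\lambda_p(\cH(G))$, and we regard $\cH(G)$ as a subalgebra of it.
By duality,
\begin{equation}\label{eq:dual}
\norm{\lambda_p(f)}=\norm{\lambda_{p'}(f^*)}.
\end{equation}
If $f$ is supported in an open subgroup $H$, then its norms in $\PF_p(H)$ and $\PF_p(G)$ agree, because $L^p(G)$ is the $\ell^p$-sum of the spaces $L^p(Hg)$.

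\subsubsection{Averaging projections}
For a compact open subgroup $K$, set $e_K:=\mu(K)^{-1}1_K$.
It is an idempotent of norm one in $\PF_p(G)$, and $e_Ke_L=e_Le_K=e_L$ when $K\leq L$.
As $K$ runs through a neighborhood basis, the $e_K$ form an approximate unit.

\subsubsection{Corners as algebras of matrices}\label{sss:corner}
Inversion identifies $e_KL^p(G)$ with $\ell^p(G/K)$, up to a constant factor in the norm.
Hence $e_K\PF_p(G)e_K$ is isometrically an algebra of $G$-invariant matrices on $\ell^p(G/K)$.
The matrix of $f\in e_K\cH(G)e_K$ is
\[
(gK,hK)\mapsto\mu(K)f(g^{-1}h).
\]
We write $\tau_K(a)$ for the common diagonal entry of an element $a$ of this corner.
This is a contractive functional, and $\tau_K(f)=\mu(K)f(1)$.

\subsection{The Powers averaging property}
Restriction of functions to a compact open subgroup $K$ defines a conditional expectation $E_K\colon\rg(G)\to\rg(K)$.
Let $\lambda_g$ denote left translation by $g$.
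The following is condition (2) in Mukohara's criterion for \Cs-simplicity.

\begin{defn}[{\cite[Lemma 3.1]{Mu}}]\label{defn:powers}
A self-adjoint element $x\in\rg(G)$ has the \emph{Powers averaging property over $K$} if for every $\epsilon>0$ there are $g_1,\dots,g_n\in G$ with
\[
\Bigl\|\frac1n\sum_{i}\lambda_{g_i}(x-E_K(x))\lambda_{g_i}^*\Bigr\|<\epsilon,
\qquad
\Bigl\|e_K-\frac1n\sum_{i}\lambda_{g_i}e_K\lambda_{g_i}^*\Bigr\|<\epsilon.
\]
\end{defn}

\subsection{Admissible representations}
A representation $\sigma$ of $G$ on a complex vector space $V$ is \emph{smooth} if every vector has an open stabilizer.
For any compact subgroup $R$, open or not, we then write $e_R$ for the operator on $V$ which averages over $R$.
Its range is the fixed subspace $V^R$.
A smooth representation is \emph{admissible} if $V^K$ is finite-dimensional for all compact open subgroups $K$.
For $1<s<\infty$, we call it \emph{$s$-admissible} if, in addition, it embeds equivariantly in $L^s(G)^d$ for some finite $d$.

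\begin{lem}\label{lem:alpha}
Let $(\sigma,V)$ be $s$-admissible and let $C$ be a compact open subgroup.
For any norm on $V^C$, we have
\[
\alpha_s(V,C):=\sum_{aC\in G/C,\ aC\neq C}\norm{e_C\sigma(a^{-1})|_{V^C}}^s<\infty.
\]
\end{lem}

\begin{proof}
Regard $V$ as a subspace of $L^s(G)^d$.
Its elements are locally constant functions, so finitely many point evaluations separate $V^C$.
For $v\in V^C$ and $x\in G$,
\[
(e_C\sigma(a^{-1})v)(x)=\frac1{\mu(C)}\int_Cv(acx)\,d\mu(c).
\]
As a function of $a$, this is right $C$-invariant and belongs to $L^s(G)^d$.
Letting $v$ run through a basis of $V^C$ gives the claim.
\end{proof}

Whenever $\alpha_s(V,C)$ appears, a norm on $V^C$ is understood to be fixed.

\subsection{Universal groups acting on trees}\label{ss:universal}
We use a special case of the groups with prescribed local actions of Burger--Mozes \cite{BM}, Smith \cite{Sm} and De Medts--Silva--Struyve \cite{DSS}.
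We include the facts that we need.

Let $M$ be a group with a proper compact open subgroup $C$ such that $M$ acts faithfully on $M/C$.
Finite intersections of conjugates of $C$ then form a neighborhood basis, so $M$ is a closed subgroup of $\Sym(M/C)$ with the topology of pointwise convergence.
Fix integers $k\geq1$ and $q\geq2$.
Put $\Omega_0:=M/C$, with base point $C$, and $M_0:=M$.
For $1\leq i\leq k$, let $\Omega_i$ be a pointed set with $q+1$ elements and put $M_i:=\Sym(\Omega_i)$.

\subsubsection{Blocks and panels}
A \emph{letter of type $i$} is an element of $\Omega_i$ other than the base point.
Let $X$ be the set of finite words in which consecutive letters have different types, and let $o$ be the empty word.
If $x\in X$ does not end in a letter of type $i$, the set
\[
\{x\}\cup\{x\omega\mid\omega\text{ is a letter of type }i\}
\]
is called a \emph{cell of type $i$} with \emph{root} $x$.
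It has coordinates in $\Omega_i$: the root corresponds to the base point, and $x\omega$ to $\omega$.
Every point lies in exactly one cell of each type.
Cells of type $0$ are called \emph{blocks}, and the other cells are called \emph{panels}.

Joining each cell to its points gives a bipartite tree $\cT$.
The \emph{gallery} from $x$ to $y$ is the sequence of points of $X$ on the geodesic from $x$ to $y$ in $\cT$.
The \emph{gate} of a point $z$ in a cell $u$ is the point of $u$ nearest to $z$.

\subsubsection{The group $U(M,C,k,q)$}
Let $U=U(M,C,k,q)$ be the group of permutations of $X$ which, for each $i$, map every cell of type $i$ onto a cell of type $i$ by a map given in coordinates by an element of $M_i$.
This element is called the \emph{local action}.
The group $U$ is closed in $\Sym(X)$.
We write $U_x$ for the stabilizer of a point $x$, and $U_u$ for the setwise stabilizer of a cell $u$.
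For $y\in u$, let $R(y,u)$ be the subgroup fixing all points whose gate in $u$ is $y$.

\begin{prop}[{\cite[Th\'eor\`eme 4.5]{Ti}}]\label{prop:tits}
Suppose that a group of automorphisms of a tree preserves no proper non-empty subtree and fixes no end.
Suppose also that the pointwise stabilizer of every finite or infinite path is the full direct product of the groups which it induces on the fibers of the projection onto that path.
Then the subgroup generated by pointwise stabilizers of edges is simple or trivial.
\end{prop}

\begin{lem}\label{lem:U}
The following statements hold.
\begin{itemize}
\item[(a)] The group $U$ is second countable, totally disconnected, locally compact and unimodular.
It acts transitively on $X$ with compact open stabilizers.
\item[(b)] For a cell $u$ of type $i$, the local action $U_u\to M_i$ is a continuous open surjection with compact kernel.
It maps $R(y,u)$ onto the stabilizer of the coordinate of $y$.
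\item[(c)] The group $U$ is non-discrete.
If the conjugates of $C$ generate $M$, then $U$ is simple.
\end{itemize}
\end{lem}

\begin{proof}
A permutation of $u$ given by an element of $M_i$ extends to an element $g\in U$ by working outwards in $\cT$.
Once $gx$ is defined, transitivity of $M_j$ lets us map each new cell of type $j$ at $x$ to the cell of type $j$ at $gx$, sending $x$ to $gx$.
If $gx=x$, we may use the identity.
This proves the two surjectivity statements in (b).
It also shows that the cell stabilizers generate a transitive group.
As this group contains $U_o$, it equals $U$.

Point stabilizers in each $M_i$ have finite orbits on $\Omega_i$.
By induction along galleries, $U_o$ has finite orbits on $X$, so it is compact.
The rest of (b) follows from this and the open mapping theorem.
Each open subgroup $U_u$ is unimodular, since its quotient by a compact normal subgroup is $M_i$.
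These subgroups generate $U$, which gives (a).

Given a finite set $S\subset X$, choose a panel $u$ in which all points of $S$ have the same gate $y$.
Then $R(y,u)$ is non-trivial and fixes $S$, so $U$ is non-discrete.
Finally we apply Proposition \ref{prop:tits} to $\cT$.
Transitivity on $X$ excludes proper invariant subtrees, and transitivity of $U_u$ on $u$ excludes fixed ends.
The product condition holds because membership in $U$ is checked cell by cell.
The edge stabilizers are the groups $U_x$.
If the conjugates of $C$ generate $M$, then every $M_i$ is generated by point stabilizers.
Hence the $U_x$ generate all the $U_u$, and therefore $U$.
\end{proof}

\section{Averaging with panel projections}
In this section, $X$, $k$ and $q$ are as in Section \ref{ss:universal}.
Let $Y$ be a disjoint union of countably many copies of $X$, and let $1<p<\infty$.
For $1\leq i\leq k$, let $P_i$ be the operator on $\ell^p(Y)$ which averages over each panel of type $i$.
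Suppose that every block is partitioned into sets of $N$ elements, and let $Q$ average over these sets.
Put
\[
s:=\max\{p,p'\},\qquad
\delta:=\max\Bigl\{\frac{q^{1/p'}}{k^{1/p}},\frac{q^{1/p}}{k^{1/p'}}\Bigr\},\qquad
\eta:=\frac{N}{q^{1/s}}.
\]
For a bounded operator $a$ on $\ell^p(Y)$, define
\[
\Theta(a):=\frac{N(q+1)}{k}\sum_{i=1}^kP_iaP_i.
\]

Compression by a single averaging projection is used in \cite[Lemma 3.4]{Ka}, and the vanishing corner in the proof below goes back to Powers \cite{Po}.
The triangle inequality bounds $\norm{\Theta}$ only by $N(q+1)$.
The point of the next lemma is a bound independent of all parameters.

\begin{lem}\label{lem:average}
Assume $\delta\leq1$ and $\eta\leq1$.
\begin{itemize}
\item[(1)] We have $\norm{\frac{q+1}{k}\sum_iP_i-1}\leq4\delta$.
\item[(2)] If $a=QaQ$, then $\norm{\Theta(a)}\leq16\norm a$.
\item[(3)] Let $T$ be a bounded operator whose matrix entries vanish between different blocks and whose diagonal entries all equal $t/N$.
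Then
\[
\norm{\Theta(T)-t}\leq24\eta\norm T+4\delta|t|.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\Pi$ be the set of all panels of $Y$.
Define $A_0,A_1\colon\ell^p(Y)\to\ell^p(\Pi)$ as follows: $(A_0\xi)(u)$ is the value of $\xi$ at the root of $u$, and $(A_1\xi)(u)$ is the sum of $\xi$ over the other $q$ points of $u$.
Let $B_0,B_1\colon\ell^p(\Pi)\to\ell^p(Y)$ be given by the transposed matrices, and put $A:=A_0+A_1$ and $B:=B_0+B_1$.
A point is the root of $k$ or $k-1$ panels, and is a non-root point of at most one panel.
By H\"older's inequality and duality,
\[
\norm{A_0}\leq k^{1/p},\quad\norm{A_1}\leq q^{1/p'},\quad
\norm{B_0}\leq k^{1/p'},\quad\norm{B_1}\leq q^{1/p}.
\]
In particular $\norm A\norm B\leq(1+\delta)^2k\leq4k$.

We have $BA=(q+1)\sum_iP_i$, and $B_0A_0$ is diagonal with entries $k$ or $k-1$.
The norms of $B_0A_1$ and $B_1A_0$ are at most $k\delta$, and $\norm{B_1A_1}\leq q\leq k\delta^2$.
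Therefore
\[
\norm{k^{-1}BA-1}\leq k^{-1}+2\delta+\delta^2\leq4\delta,
\]
which is (1).

A superscript $(i)$ will indicate the same operators formed with panels of type $i$ only.
Put
\[
\Psi_i(a):=\frac{N}{q+1}A^{(i)}aB^{(i)}.
\]
Since $(q+1)P_i=B^{(i)}A^{(i)}$, we get
\begin{equation}\label{eq:factor}
\Theta(a)=\frac1k\,B\Bigl(\bigoplus_{i=1}^k\Psi_i(a)\Bigr)A.
\end{equation}
The operators $A_0^{(i)}$ and $B_0^{(i)}$ are contractions.
Let $Z_i$ be the coordinate projection onto the words ending in a letter of type $i$.
Then $A_1^{(i)}=A_1^{(i)}Z_i$ and $B_1^{(i)}=Z_iB_1^{(i)}$.
A block contains at most one such word, because its non-root points end in a letter of type $0$.

This last observation gives $\norm{QZ_i}\leq N^{-1/p'}$ and, by duality, $\norm{Z_iQ}\leq N^{-1/p}$.
If $a=QaQ$, it follows that
\begin{align*}
\norm{\Psi_i(a)}
&\leq\frac Nq\bigl(1+q^{1/p'}N^{-1/p}\bigr)\bigl(1+q^{1/p}N^{-1/p'}\bigr)\norm a\\
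&=\bigl(N^{1/p}q^{-1/p'}+1\bigr)\bigl(N^{1/p'}q^{-1/p}+1\bigr)\norm a
\leq4\norm a.
\end{align*}
Together with \eqref{eq:factor}, this proves (2).

For (3), put $T^\circ:=T-t/N$, so that $\norm{T^\circ}\leq2\norm T$.
The same observation gives $Z_iT^\circ Z_i=0$, and hence $A_1^{(i)}T^\circ B_1^{(i)}=0$.
As $A^{(i)}B^{(i)}=q+1$, we obtain
\[
\norm{\Psi_i(T)-t}=\norm{\Psi_i(T^\circ)}
\leq\frac Nq\bigl(1+q^{1/p}+q^{1/p'}\bigr)\norm{T^\circ}\leq6\eta\norm T.
\]
By \eqref{eq:factor}, $\norm{\Theta(T)-tk^{-1}BA}\leq24\eta\norm T$.
Now apply (1).
\end{proof}

\section{Iterated universal groups and their $L^p$-operator algebras}
We now state the main theorem in a more precise form.

\begin{thm}\label{thm:main}
Let $J\subset(1,\infty)$ be an interval which contains $2$ and is stable under $p\mapsto p'$.
There is a second countable, unimodular, topologically simple, totally disconnected locally compact group $G$ with the following properties.
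\begin{itemize}
\item[(1)] If $p\in J$, then $\PF_p(G)$ is simple.
\item[(2)] If $p\in(1,\infty)\setminus J$, then there are compact open subgroups $K\leq L$ of $G$ such that $e_K$ is not in the closed ideal of $\PF_p(G)$ generated by $e_L$.
In particular, $\PF_p(G)$ is not simple.
\end{itemize}
\end{thm}

Part (1) will follow from Lemma \ref{lem:average}.
For part (2) we need two lemmas on $U=U(M,C,k,q)$.
The representations in them are modeled on the cuspidal and the special representations of the automorphism group of a tree.
The use of the groups $R(y,u)$ to prove admissibility follows Olshanskii \cite{Ol}.

\begin{lem}\label{lem:cuspidal}
There are compact open subgroups $K\leq L$ of $U$ and a representation $V$ of $U$ which is $s$-admissible for every $s$, such that $V^K\neq0$ and $V^L=0$.
\end{lem}

\begin{proof}
Let $L$ be the stabilizer of a panel $u_0$.
Let $\chi\colon L\to\{\pm1\}$ be the sign of the local action, and put $K:=\ker\chi$.
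Extend $\chi$ by zero to a function $v\in\cH(U)$, and let $V$ be the span of its left translates.
Then $V$ is smooth, lies in every $L^s(U)$, and contains the $K$-fixed vector $v$.
Up to sign, $\lambda_gv$ depends only on the panel $u=gu_0$, and we denote it by $v_u$.
The group $U_u$ acts on $v_u$ by the sign of its local action.

Suppose that all points of a set $S\subset X$ have the same gate $y$ in $u$.
Since $q\geq2$, Lemma \ref{lem:U}(b) gives an element of $R(y,u)$ acting on $u$ as a transposition.
It fixes $S$ pointwise and sends $v_u$ to $-v_u$.
Hence $e_{K'}v_u=0$ for every compact open subgroup $K'$ which contains the pointwise stabilizer of $S$.

If $S$ is finite and non-empty, this applies to all but finitely many $u$, so $V$ is admissible.
If $S=u_0$, it applies to every $u\neq u_0$.
Since also $e_Lv=0$, we get $V^L=0$.
\end{proof}

Let $\pi$ be the local action homomorphism from the stabilizer of the block of $o$ onto $M$.
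Note that $\pi^{-1}(C)=U_o$.

\begin{lem}\label{lem:extension}
Let $(\sigma,V)$ be an $s$-admissible representation of $M$, and assume
\[
kq^{1-s}\bigl(1+\alpha_s(V,C)\bigr)<1.
\]
Then $U$ has an $s$-admissible representation $\widetilde V$ such that $\widetilde V^{\pi^{-1}(L)}\cong V^L$ for every compact open subgroup $L$ with $C\leq L\leq M$.
\end{lem}

\begin{proof}
Put $F:=V^C$.
We define $\Phi(x,y)\in\operatorname{End}(F)$ for $x,y\in X$.
If $x,y$ are distinct points of a panel, put $\Phi(x,y):=-1/q$.
If they lie in a block and have coordinates $aC,bC$, put $\Phi(x,y):=e_C\sigma(a^{-1}b)|_F$.
In general, put
\[
\Phi(x,y):=\Phi(x_0,x_1)\Phi(x_1,x_2)\cdots\Phi(x_{n-1},x_n),
\]
where $x_0,\dots,x_n$ is the gallery from $x$ to $y$; in particular $\Phi(x,x)=1$.
This kernel is $U$-invariant.
For $x\in X$ and $v\in F$, define $w_{x,v}\colon X\to F$ by $w_{x,v}(z):=\Phi(z,x)v$, and let $\widetilde V$ be the span of these functions.
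Since $gw_{x,v}=w_{gx,v}$, it is a smooth representation of $U$.

\emph{Summability.}
Write $\alpha:=\alpha_s(V,C)$.
Give each letter $aC$ of type $0$ the weight $\norm{e_C\sigma(a^{-1})|_F}^s$, and each other letter the weight $q^{-s}$.
Then $\norm{\Phi(z,o)}^s$ is at most the product of the weights of the letters of $z$.
The letters of type $0$ have total weight $\alpha$, and the others have total weight $kq^{1-s}$.
No two letters of type $0$ are consecutive, so
\[
\sum_{z\in X}\norm{\Phi(z,o)}^s\leq(1+\alpha)\sum_{n\geq0}\bigl(kq^{1-s}(1+\alpha)\bigr)^n<\infty.
\]
By transitivity $\widetilde V\subset\ell^s(X;F)$, which embeds equivariantly in $L^s(U)^{\dim F}$.

\emph{Relations in a cell.}
Let $u$ be a cell, and let $y$ be the gate in $u$ of a point $z$.
Then $\Phi(z,x)=\Phi(z,y)\Phi(y,x)$ for all $x\in u$.
If $u$ is a panel, we have $\sum_{x\in u}\Phi(y,x)=0$, and hence
\begin{equation}\label{eq:panel}
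\sum_{x\in u}w_{x,v}=0.
\end{equation}
If $u$ is a block and $x,y$ have coordinates $aC,bC$, then
\[
w_{x,v}(z)=\Phi(z,y)\,e_C\sigma(b^{-1})\bigl(\sigma(a)v\bigr).
\]
Thus $\sigma(a)v\mapsto w_{x,v}$ extends to a well-defined linear map $j_u$ from the span of $\sigma(M)F$ to $\widetilde V$.
It is equivariant with respect to the local action $U_u\to M$.

\emph{Averaging along a gallery.}
We claim that if the gallery from $y$ to $x\neq y$ starts in the cell $u$, then
\begin{equation}\label{eq:retract}
e_{R(y,u)}w_{x,v}=w_{y,\Phi(y,x)v}.
\end{equation}
First let $x\in u$.
By Lemma \ref{lem:U}(b), we are averaging over the stabilizer of $y$ in the local group.
If $u$ is a panel, the average is $-q^{-1}w_{y,v}$ by \eqref{eq:panel}.
If $u$ is a block, with coordinates as above, it is
\[
j_u\bigl(e_{bCb^{-1}}\sigma(a)v\bigr)=j_u\bigl(\sigma(b)\Phi(y,x)v\bigr)=w_{y,\Phi(y,x)v}.
\]
For a longer gallery, let $y_1$ be its second point and $u_1$ its second cell.
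Then $R(y_1,u_1)\leq R(y,u)$, so $e_{R(y,u)}=e_{R(y,u)}e_{R(y_1,u_1)}$.
The claim follows by induction on the length.

\emph{Fixed vectors.}
By \eqref{eq:retract}, $e_{U_o}w_{x,v}=w_{o,\Phi(o,x)v}$ for all $x$.
Since $w_{o,v}(o)=v$, the map $v\mapsto w_{o,v}$ is an isomorphism of $F$ onto $\widetilde V^{U_o}$.
For $L\geq C$, equivariance of $j_u$ at the block $u$ of $o$ gives $e_{\pi^{-1}(L)}w_{o,v}=w_{o,e_Lv}$.
Therefore $\widetilde V^{\pi^{-1}(L)}\cong V^L$.

\emph{Admissibility.}
Let $S\ni o$ be a finite set which contains the gallery between any two of its points, and let $K$ be its pointwise stabilizer.
Such groups form a neighborhood basis, so it suffices to show that $\widetilde V^K$ is finite-dimensional.

Suppose that $x$ lies in no cell meeting $S$.
Let $y$ be the first point outside $S$ in the gallery from $o$ to $x$.
Then $y$ lies in a cell meeting $S$, so $y\neq x$.
Let $u$ be the cell in which the gallery continues from $y$.
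Every point of $S$ has gate $y$ in $u$, since otherwise its gallery from $o$ would contain $y$.
Thus $R(y,u)\leq K$, and \eqref{eq:retract} gives $e_Kw_{x,v}=e_Kw_{y,\Phi(y,x)v}$.

Consequently $\widetilde V^K$ is the sum of the spaces
\[
e_K\operatorname{span}\{w_{x,v}\mid x\in u,\ v\in F\}
\]
over the finitely many cells $u$ meeting $S$.
For a panel, this space is finite-dimensional.
For a block, $K$ stabilizes $u$, and its image $K'$ in $M$ is compact and open.
Since $e_Kj_u=j_ue_{K'}$, the space has dimension at most $\dim V^{K'}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a non-decreasing sequence $(t_m)_{m\geq1}$ in $J\cap[2,\infty)$ such that every element of $J$ is at most some $t_m$.
If $J\neq(1,\infty)$, choose a sequence $(s_n)_{n\geq2}$ in $[2,\infty)\setminus J$ such that every element of this set is at least some $s_n$.
Then $t_m<s_n$ for all $m,n$.
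If $J=(1,\infty)$, omit everything below which involves the $s_n$.

\emph{Step 1: a sequence of groups.}
We construct groups $G_m$, compact open subgroups $C_m\leq G_m$ and integers $k_m,q_m$, with
\[
G_1=\Sym(3),\qquad C_1=\Sym(2),\qquad G_{m+1}=U(G_m,C_m,k_m,q_m).
\]
Let $X_m$ be the set of words on which $G_{m+1}$ acts, and let $\pi_m$ be the local action at the block of $o$.
It maps an open subgroup of $G_{m+1}$ onto $G_m$.
For $n\leq m$, the \emph{lift} to $G_m$ of a subgroup of $G_n$ is its iterated inverse image under $\pi_n,\dots,\pi_{m-1}$.
Lifting preserves compactness, openness and indices.

Suppose that $G_m$ has been defined, where $m\geq2$.
Lemma \ref{lem:cuspidal} gives subgroups $K_m\leq L_m$ and a representation $V_{m,m}$ of $G_m$.
Fix a decreasing neighborhood basis $(O_{m,j})_{j\geq1}$ of $G_m$ consisting of compact open subgroups.
Let $C_m$ be the intersection of $K_m$, the lift of $C_{m-1}$, and the lifts of $O_{n,m}$ for $2\leq n\leq m$.
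Since $C_m$ fixes a point of $X_{m-1}$, it is a proper subgroup and the action on $G_m/C_m$ is faithful.
By Lemma \ref{lem:U}(c) and induction, $G_m$ is simple and non-discrete, so the conjugates of $C_m$ generate $G_m$.

For $m\geq1$, let $N_m$ be the index of $C_m$ in the lift of $C_1$.
Inductively, we have $s_n$-admissible representations $V_{n,m}$ of $G_m$ for $2\leq n\leq m$.
Since $t_m<s_n$, we can take $q_m\geq2$ so large that, with $k_m:=\lceil mq_m^{t_m-1}\rceil$,
\begin{equation}\label{eq:choice}
q_m\geq(mN_m)^m,\qquad
k_mq_m^{1-s_n}\bigl(1+\alpha_{s_n}(V_{n,m},C_m)\bigr)<1\quad(2\leq n\leq m).
\end{equation}
This defines $G_{m+1}$, and Lemma \ref{lem:extension} applied to $V_{n,m}$ gives $V_{n,m+1}$.
The lift of $K_n$ to $G_m$ contains $C_m$ for all $m\geq n$.
Hence, by induction on $m$,
\begin{equation}\label{eq:fixed}
V_{n,m}^{\,\text{lift of }K_n}\neq0,\qquad V_{n,m}^{\,\text{lift of }L_n}=0.
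\end{equation}

\emph{Step 2: the limit group.}
As in \cite{S1}, our group will be an increasing union of open subgroups with shrinking compact normal subgroups.
Let $H_m$ be the inverse limit of the lifts of $G_m$ to $G_j$, $j\geq m$.
The connecting maps are surjective with compact kernels.
So $H_m$ is second countable, totally disconnected and locally compact, and the projection $\rho_m\colon H_m\to G_m$ is an open surjection with compact kernel $W_m$.
In particular, $H_m$ is unimodular.
Forgetting the first coordinate identifies $H_m$ with an open subgroup of $H_{m+1}$.
Put
\[
G:=\bigcup_mH_m,\qquad\widehat C_m:=\rho_m^{-1}(C_m),
\]
where each $H_m$ is open in $G$.
Then $G$ is second countable, totally disconnected, locally compact and unimodular.

The groups $W_m$ decrease to $\{1\}$.
The groups $\widehat C_m$ also decrease, and $\rho_n(\widehat C_m)\leq O_{n,m}$ for $2\leq n\leq m$.
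Thus $\bigcap_m\widehat C_m\leq\bigcap_nW_n=\{1\}$, and the $\widehat C_m$ form a neighborhood basis.

Let $\Lambda$ be a non-trivial normal subgroup of $G$.
For large $m$, the normal subgroup $\rho_m(\Lambda\cap H_m)$ of $G_m$ is non-trivial, so it equals $G_m$.
Therefore $H_m\subset\Lambda W_m\subset\Lambda\widehat C_m$ for large $m$, and $\Lambda$ is dense.
Hence $G$ is topologically simple.

\emph{Step 3: proof of (1).}
Let $p\in J$, and let $I$ be a non-zero closed ideal of $\PF_p(G)$.
For some $K=\widehat C_l$, there is a non-zero element $b\in I\cap e_K\PF_p(G)e_K$.
Its matrix on $G/K$ has a non-zero entry $b(K,gK)$.
By invariance of this matrix,
\[
\tau_K\bigl(b\cdot\mu(K)^{-1}1_{Kg^{-1}K}\bigr)=|KgK/K|\;b(K,gK)\neq0.
\]
So we can take $a\in I\cap e_K\PF_p(G)e_K$ with $\tau_K(a)=1$.
Choose $f\in e_K\cH(G)e_K$ with $\tau_K(f)=1$ and $\norm{a-f}<1/32$.

Let $m\geq l$ be so large that $f$ is supported in $H_m$, and put $D:=\widehat C_m$.
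We represent $e_D\PF_p(G)e_D$ on $\ell^p(G/D)$ as in Section \ref{sss:corner}.
Since $H_{m+1}/D=X_m$, the set $Y:=G/D$ is a disjoint union of copies of $X_m$.
Its blocks are the sets $gH_m/D$.
Its panels of type $i$ are the sets $gD_i/D$, where $D_i\leq H_{m+1}$ is the stabilizer of the panel of type $i$ at $o$.
Thus the operators of Section 3 are
\[
P_i=e_{D_i},\qquad Q=e_K,\qquad\text{with }N=[K:D]\leq N_m.
\]
In particular, the corresponding map $\Theta_m$ satisfies $\Theta_m(a)\in I$.
The matrix of $f$ vanishes between different blocks, and its diagonal entries are $\mu(D)f(1)=1/N$.

Put $s:=\max\{p,p'\}\in J$.
For large $m$ we have $s\leq t_m$ and $s\leq m$.
Then the choice of $k_m$ and \eqref{eq:choice} give $\delta\leq m^{-1/s}$ and $\eta\leq1/m$.
By Lemma \ref{lem:average},
\begin{align*}
\norm{\Theta_m(a)-e_D}
&\leq\norm{\Theta_m(a-f)}+\norm{\Theta_m(f)-e_D}\\
&\leq\frac12+\frac{24}{m}\norm{\lambda_p(f)}+4m^{-1/s}.
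\end{align*}
For large $m$ this is less than $1$, so $\Theta_m(a)$ is invertible in $e_D\PF_p(G)e_D$.
Hence $e_{\widehat C_m}\in I$ for all large $m$, and $I=\PF_p(G)$.

\emph{Step 4: proof of (2).}
Let $p\notin J$ and $s:=\max\{p,p'\}$.
Choose $n$ with $s_n\leq s$, and put $K:=\rho_n^{-1}(K_n)$ and $L:=\rho_n^{-1}(L_n)$.
Let $x$ be in the ideal of $\cH(G)$ generated by $e_L$.
For some $m\geq n$, it is already in the ideal of $\cH(H_m)$ generated by $e_L$.

Through $\rho_m$, we regard $V_{n,m}$ as an invariant subspace of $L^{s_n}(H_m)^d$.
Each of its vectors is constant on the right cosets of a compact open subgroup, and these cosets have equal measure.
Therefore $V_{n,m}\subset L^s(H_m)^d$.
By \eqref{eq:fixed}, $x$ annihilates $V_{n,m}$, while $e_K$ fixes a non-zero vector in it.
So $e_K-x$ fixes a non-zero function in $L^s(H_m)$, and
\[
\norm{\lambda_s(e_K-x)}\geq1.
\]
The same holds for $x^*$, and \eqref{eq:dual} gives $\norm{\lambda_{s'}(e_K-x)}\geq1$ as well.
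Thus $e_K$ has distance at least $1$ from the closed ideal of $\PF_p(G)$ generated by $e_L$.
\end{proof}

The interpolation argument of \cite{Ph} now shows that Powers averaging fails in these groups.

\begin{cor}\label{cor:powers}
If $J\neq(1,\infty)$, the \Cs-simple group $G$ of Theorem \ref{thm:main} has compact open subgroups $K\leq L$ such that $e_L$ does not have the Powers averaging property over any compact open subgroup $K'\leq K$.
\end{cor}

\begin{proof}
Take $p\in(1,2)\setminus J$, and let $K\leq L$ be as in Theorem \ref{thm:main}(2).
We have $E_{K'}(e_L)=ce_{K'}$ with $c=[L:K']^{-1}$.
If Definition \ref{defn:powers} were satisfied, there would be convex combinations $x_j$ of conjugates of $e_L$ converging to $ce_{K'}$ in $\rg(G)$.
The $L^1$-norms of $x_j-ce_{K'}$ are at most $2$, so the Riesz--Thorin theorem gives convergence in $\PF_p(G)$.
The closed ideal generated by $e_L$ would then contain $e_{K'}$, and hence $e_K$.
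This is a contradiction.
\end{proof}

\begin{rem}
For the groups constructed above, every densely defined lower semicontinuous trace $\psi$ on $\rg(G)$ is a multiple of the Plancherel trace.
So adding uniqueness of the trace to the hypothesis does not restore the theorem of Phillips.

To see this, recall that $\psi$ is finite on projections, and use the notation of Step 3 with $p=2$.
For any $f\in e_K\cH(G)e_K$, the trace property and Lemma \ref{lem:average}(1) give $N^{-1}\psi(\Theta_m(f))\to\psi(f)$ as $m\to\infty$.
Lemma \ref{lem:average}(3) gives $\norm{\Theta_m(f)-\tau_K(f)e_D}\to0$.
Taking $f=e_K$, we get $N^{-1}\psi(e_D)\to\psi(e_K)$.
Hence $\psi(f)=\tau_K(f)\psi(e_K)$ for all $f$.
This holds for every $K=\widehat C_l$, and these corners determine $\psi$ by lower semicontinuity.
\end{rem}

\begin{rem}
Our groups are not compactly generated.
We do not know whether simplicity can depend on $p$ for a compactly generated group.
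We also do not know whether simplicity of $\PF_p(G)$ for some $p\neq2$ implies \Cs-simplicity for every locally compact group $G$.
\end{rem}

\end{document}
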